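\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\mb}{\mathbf}
\newcommand{\msf}{\mathsf}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\rk}{\operatorname{rk}}

\allowdisplaybreaks

\title{Interference Channel with Intermittent Feedback:\\ A Single-Block Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Karakus, Wang and Diggavi on the capacity region of the two-user linear deterministic interference channel with intermittent feedback. The code has a single block, in which each symbol is a random function of the message and of the interference fed back so far. It is analyzed by a union bound over the time at which feedback first separates the true messages from a false pair. No quantization, block Markov coding, joint typicality or Fourier--Motzkin elimination is needed. Achievability and converse both come from the ranks of the same four linear maps.
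\end{abstract}

\section{Introduction}
Feedback can raise the capacity of the two-user Gaussian \emph{interference channel} (IC) by an unbounded amount \cite{ST}. The mechanism is already visible in the linear deterministic model \cite{ADT}, where a transmitter that sees its receiver's output learns the interference exactly. For this model the capacity region is known under perfect feedback \cite{ST} and under rate-limited feedback \cite{VSA}.

This paper concerns \emph{intermittent} feedback, in which each receiver returns its output uncoded over a link that is erased at random. Karakus, Wang and Diggavi \cite{KWD13} determined the capacity region. In their scheme the transmitters work in blocks. They remove the previous cooperative signal from the feedback, quantize what remains, and map it to a new cooperative signal, and the receivers decode backward. The region then follows by evaluating mutual informations and applying Fourier--Motzkin elimination. The journal version \cite{KWD15} keeps quantize-map-and-forward and decodes forward. Zaidi \cite{Zaidi} gave an inner bound for a wider class of channels by combining Han--Kobayashi splitting \cite{HK} with noisy network coding \cite{LKEC}. His scheme repeats the messages over many blocks and does not decode the compression indices uniquely.

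Our contribution is a proof of the same theorem in which the feedback is never compressed or decoded. Each transmitter only uses it as an index into a random table. The index contains the \emph{whole} past, so a transmitter that has once distinguished two message pairs distinguishes them forever. Each pairwise error event therefore splits into just $N$ cases, where $N$ is the code length, and each case is settled by a rank count.

Several ingredients are borrowed. Applying random maps, and asking which nodes can distinguish two messages, is the method of Avestimehr, Diggavi and Tse \cite{ADT} for deterministic relay networks. Summing over the point at which two paths diverge is classical for random tree codes \cite{Gallager}. The closest earlier code is that of \cite{Zaidi}: ours resembles it with blocks of length one and with the entire history in place of the compression index. The constraints we reach on the common and private rates are those of \cite{KWD13}. Our converse rearranges the genie arguments of \cite{KWD13}, which go back to \cite{EGC,ST}, so that it yields these same constraints. It includes the bounds that \cite{KWD13} quotes from \cite{ST}.

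Section~\ref{sec_Form} describes the model and Section~\ref{sec_Res} states the theorem. Sections~\ref{sec_Ach} and~\ref{sec_Conv} prove its two halves, with three short verifications left to the appendices.

\section{Problem Formulation}\label{sec_Form}
Throughout, $(i,j)$ stands for either $(1,2)$ or $(2,1)$. Fix non-negative integers $n_{11},n_{12},n_{21},n_{22}$ with maximum $q$. At time $t$, transmitter $i$ (Tx$i$) sends $X_i[t]\in\mathbb{F}_2^q$, and receiver $i$ (Rx$i$) observes
\[
Y_i[t]=\mb H_{ii}X_i[t]+\mb H_{ij}X_j[t].
\]
The matrix $\mb H_{kl}$ moves the top $n_{kl}$ levels of a vector to the bottom $n_{kl}$ positions and sets the other positions to zero.

The messages $W_1,W_2$ are independent and uniform. The feedback states $\ul S[t]=(S_1[t],S_2[t])\in\{0,1\}^2$ are i.i.d.\ over time and independent of the messages. Their joint law is arbitrary, with $\Pr(S_i[t]=1)=p_i$. After time $t$, Tx$i$ receives $\wt Y_i[t]:=S_i[t]Y_i[t]$, and $X_i[t]$ is a function of $(W_i,\wt Y_i^{t-1},\ul S^{t-1})$. Rx$i$ estimates $W_i$ from $Y_i^N$ and the states.\footnote{That the receivers know the states is stated in \cite[Sec.~II]{KWD15}. It is implicit in \cite{KWD13}, where the entropies in the rate evaluation are conditional on the states.} The capacity region $\mathcal C$ is the closure of the set of rate pairs attainable with vanishing average error probability.

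Write
\[
V_i:=\mb H_{ji}X_i,\qquad \wt V_i:=S_jV_i,\qquad X_i=X_{ic}+X_{ip},
\]
where the \emph{common} part $X_{ic}$ is supported on the top $n_{ji}$ levels and the \emph{private} part $X_{ip}$ on the other levels. Then $V_i$ and $X_{ic}$ determine each other, and
\begin{equation}\label{eq_fb}
\wt Y_i=S_i\mb H_{ii}X_i+\wt V_j .
\end{equation}

\section{Main Result}\label{sec_Res}
Define
\begin{align*}
\msf a_i&:=(n_{ii}-n_{ji})^+,\\
\msf b_i&:=\max(\msf a_i,n_{ij})+p_i\min(\msf a_i,n_{ij}),\\
\msf c_i&:=n_{ii}+p_j(n_{ji}-n_{ii})^+,\\
\msf d_i&:=\max(n_{ii},n_{ij}).
\end{align*}
In this notation, \cite[Theorem~3.1]{KWD13} reads as follows.

\begin{theorem}[Capacity Region]\label{thm}
A non-negative pair $(R_1,R_2)$ lies in $\mathcal C$ if and only if, for both choices of $(i,j)$,
\begin{align}
R_i&\le\min(\msf c_i,\msf d_i),\label{eq_1}\\
R_1+R_2&\le\msf d_i+\msf a_j,\label{eq_2}\\
R_1+R_2&\le\msf b_1+\msf b_2,\label{eq_3}\\
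2R_i+R_j&\le\msf a_i+\msf d_i+\msf b_j.\label{eq_4}
\end{align}
\end{theorem}

The four constants are average ranks. For a given state, consider these linear functions of $(X_1,X_2)$:
\begin{align*}
A_i&:=\mb H_{ii}X_{ip}, & B_i&:=(A_i+V_j,\ \wt V_j),\\
C_i&:=(\mb H_{ii}X_i,\ \wt V_i), & D_i&:=Y_i.
\end{align*}
The ranges of $A_i$ and $V_j$ are the bottom $\msf a_i$ and the bottom $n_{ij}$ levels. So $A_i$ has rank $\msf a_i$, while $B_i$ has rank $\max(\msf a_i,n_{ij})$ if $S_i=0$ and $\msf a_i+n_{ij}$ if $S_i=1$. The rank of $C_i$ is $n_{ii}$ if $S_j=0$ and $\max(n_{ii},n_{ji})$ if $S_j=1$. The rank of $D_i$ is $\msf d_i$. Averaging over the state gives
\begin{equation}\label{eq_rank}
\mathrm E\,(\rk A_i,\rk B_i,\rk C_i,\rk D_i)=(\msf a_i,\msf b_i,\msf c_i,\msf d_i).
\end{equation}

Both halves of the proof pass through the following constraints on a split $R_i=R_{ic}+R_{ip}$:
\begin{align}
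R_{ip}&\le\msf a_i,\tag{a$_i$}\\
R_{ip}+R_{jc}&\le\msf b_i,\tag{b$_i$}\\
R_i&\le\msf c_i,\tag{c$_i$}\\
R_i+R_{jc}&\le\msf d_i.\tag{d$_i$}
\end{align}

\section{Achievability Proof}\label{sec_Ach}
Fix non-negative $R_{1c},R_{1p},R_{2c},R_{2p}$ satisfying (a$_i$)--(d$_i$) for $i=1,2$. We show that $(R_1,R_2)\in\mathcal C$, and then that every pair in the theorem has such a split.

\subsection{High-level Description}
Each transmitter holds a \emph{key}, made of its common message and all the interference it has overheard. It sends the random table entries that the key selects. Compare the true messages with a false pair. While a transmitter has the same key under both, its feedback agrees under both, and this agreement is as improbable as if the receiver had checked it directly. Once both keys differ, the two outputs at Rx$i$ are independent and uniform on all $\msf d_i$ levels. The rate constraints say that each of these phases rules out false pairs fast enough, so the time of the switch does not matter.

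\subsection{Codebook Generation and Coding Process}
Fix $\epsilon\in(0,1)$. Let $W_i=(W_{ic},W_{ip})$, where the two parts have $\lfloor(1-\epsilon)NR_{ic}\rfloor$ and $\lfloor(1-\epsilon)NR_{ip}\rfloor$ bits.

{\flushleft\bf Encoding:} The key of Tx$i$ at time $t\in[1:N]$ is
\[
K_i[t]:=\big(W_{ic},\wt V_j^{t-1}\big),
\]
which Tx$i$ can compute by \eqref{eq_fb}. It sends
\[
X_{ic}[t]=f_{i,t}(K_i[t]),\qquad X_{ip}[t]=g_{i,t}(K_i[t],W_{ip}).
\]
All entries of all the tables $f_{i,t},g_{i,t}$ are drawn independently in advance. Those of $f_{i,t}$ are uniform on the common levels, and those of $g_{i,t}$ on the private levels.

{\flushleft\bf Decoding:} Given the tables and the states, each message pair determines a \emph{run} of the whole system. Rx$i$ picks any pair whose run produces the observed $Y_i^N$, and outputs its $i$th message.

\subsection{Analysis}
By symmetry we treat Rx1. Fix the states and the true messages $(w_1,w_2)$, so that only the tables are random. By induction on $t$, the keys and the signals $X_1,X_{2c},Y_1$ do not depend on $w_{2p}$. An error therefore requires a \emph{rival} $(w'_{1c},w'_{1p},w'_{2c})$, with $w_1'\ne w_1$, whose run produces the same $Y_1^N$.

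Fix a rival, and let $\Delta$ denote the difference between a signal in the two runs. The \emph{mode} at time $t$ records which keys differ between the runs:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|l|l}
mode & keys that differ & uniform differences & rate $\rho$\\ \hline
$A$ & neither & $\Delta X_{1p}$ & $R_{1p}$\\
$B$ & $K_2$ only & $\Delta X_{1p},\Delta X_{2c}$ & $R_{1p}+R_{2c}$\\
$C$ & $K_1$ only & $\Delta X_{1c},\Delta X_{1p}$ & $R_1$\\
$D$ & both & $\Delta X_{1c},\Delta X_{1p},\Delta X_{2c}$ & $R_1+R_{2c}$
\end{tabular}
\end{center}
The mode at time $1$ is determined by which common messages are wrong. So at most $2^{(1-\epsilon)N\rho}$ rivals start in a given mode, with $\rho$ as in the last column. None does if $\rho=0$, since $w_1'\ne w_1$.

{\flushleft\bf One time slot:} Condition on the tables of the times before $t$. This fixes the keys, and hence the mode, at time $t$. The two runs read different entries of $f_{i,t}$ exactly when their keys $K_i[t]$ differ. They always read different entries of $g_{1,t}$, because $w_1'\neq w_1$. Hence, among $\Delta X_{1c}[t],\Delta X_{1p}[t],\Delta X_{2c}[t]$, those listed in the third column are independent and uniform, and the others are zero.

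Keys that differ stay different, and equal keys $K_i$ stay equal exactly when $\Delta\wt V_j[t]=0$. Call slot $t$ \emph{quiet} if $\Delta Y_1[t]=0$ and the mode is the same at times $t$ and $t+1$.
\begin{itemize}
\item In mode $A$, $\Delta Y_1=\Delta A_1$. The mode persists, because $\Delta V_1=\Delta V_2=0$.
\item In mode $B$, $\Delta Y_1=\Delta A_1+\Delta V_2$. The mode persists if $\Delta\wt V_2=0$, and otherwise becomes $D$.
\item In mode $C$, $\Delta Y_1=\mb H_{11}\Delta X_1$. The mode persists if $\Delta\wt V_1=0$, and otherwise becomes $D$.
\item In mode $D$, $\Delta Y_1=\Delta D_1$ and the mode persists.
\end{itemize}
Thus a slot in mode $G\in\{A,B,C,D\}$ is quiet exactly when $\Delta G_1[t]=0$. The linear map $G_1$ involves only the parts of the input whose differences are uniform in mode $G$. So, in that mode,
\begin{equation}\label{eq_quiet}
\Pr(\text{slot $t$ is quiet}\mid\text{earlier tables})=2^{-\rk G_1[t]}.
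\end{equation}

{\flushleft\bf The whole block:} Let the rival start in mode $G$, and let $k\in[1:N]$ be the last slot spent in that mode. If $\Delta Y_1^N=0$, then the slots before $k$ are quiet in mode $G$, and the slots after $k$ are quiet in mode $D$. Applying \eqref{eq_quiet} slot by slot and summing over $k$ gives
\begin{equation}\label{eq_union}
\Pr(\Delta Y_1^N=0)\le\sum_{k=1}^N2^{-\sum_{t<k}\rk G_1[t]-(N-k)\msf d_1}.
\end{equation}
By \eqref{eq_rank}, the constraints (a$_1$)--(d$_1$) say that $\rho\le\mathrm E\rk G_1$ in each mode. Also $\rho\le R_1+R_{2c}\le\msf d_1$. By the strong law of large numbers, for almost every state sequence there is $\eta_N=o(N)$ such that
\[
\sum_{t<k}\rk G_1[t]\ge(k-1)\rho-\eta_N\quad\text{for all }k\le N.
\]
Every term of \eqref{eq_union} is then at most $2^{-(N-1)\rho+\eta_N}$. For $\rho>0$, the rivals that start in mode $G$ therefore cause an error with probability at most
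\[
2^{(1-\epsilon)N\rho}\cdot N\,2^{-(N-1)\rho+\eta_N}=2^{-\epsilon N\rho+o(N)}\to0 .
\]
This bound does not depend on the true messages, and there are only four modes. By bounded convergence, the error probability at each receiver vanishes on average over states, messages and tables. So some fixed choice of tables makes the sum of the two error probabilities vanish. Letting $\epsilon\to0$ gives $(R_1,R_2)\in\mathcal C$.

\subsection{Rate Region Evaluation}
An explicit split finishes the achievability proof.

\begin{fact}\label{fact_split}
Let $R_1,R_2\ge0$ satisfy \eqref{eq_1}--\eqref{eq_4}. Then
\[
R_{ip}:=\min\{R_i,\ \msf a_i,\ \msf a_j+\msf b_i-R_j\},\qquad R_{ic}:=R_i-R_{ip}
\]
are non-negative and satisfy (a$_i$)--(d$_i$) for $i=1,2$.
\end{fact}
\begin{IEEEproof}
See Appendix~\ref{app_split}.
\end{IEEEproof}

\section{Converse Proof}\label{sec_Conv}
Take any sequence of codes with rates $(R_1,R_2)$ and vanishing error probability. In this section and in Appendix~\ref{app_facts}, the states $\ul S^N$ are treated as known, and every entropy and mutual information is conditioned on them. The entropy of a linear function over $\mathbb F_2$ is at most its rank. So \eqref{eq_rank} bounds the entropies of $A_i^N,B_i^N,C_i^N,D_i^N$ by $N\msf a_i,N\msf b_i,N\msf c_i,N\msf d_i$, respectively. We also use two facts, proved in Appendix~\ref{app_facts}.

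\begin{fact}\label{fact_func}
$X_i^N$ is a function of $(W_i,\wt V_j^N)$. Given $W_i$, the sequences $Y_i^N$ and $V_j^N$ determine each other.
\end{fact}

\begin{fact}\label{fact_ent}
$H(V_i^N\mid\wt V_j^N)\le H(V_i^N\mid W_j)$.
\end{fact}

\subsection{Bounds on the Split Rates}
We read a split off the code itself:
\[
R_{ic}:=\tfrac1N H(V_i^N\mid W_j)\ge0,\qquad R_{ip}:=R_i-R_{ic}.
\]
By Fact~\ref{fact_func}, $H(Y_i^N\mid W_i)=NR_{jc}$. Fano's inequality gives $N(R_i-\epsilon_N)\le I(W_i;Y_i^N)$ with $\epsilon_N\to0$, and independence of the messages gives $I(W_i;Y_i^N)\le I(W_i;Y_i^N\mid W_j)$. Hence
\begin{align}
N(R_i+R_{jc}-\epsilon_N)&\le H(Y_i^N),\label{eq_F1}\\
N(R_i-\epsilon_N)&\le H(Y_i^N\mid W_j).\label{eq_F2}
\end{align}
We bound each right-hand side in two ways.

First, $H(Y_i^N)\le N\msf d_i$. Moreover $Y_i=\mb H_{ii}X_{ic}+(A_i+V_j)$ is a function of $(V_i,B_i)$, and $B_i$ contains $\wt V_j$. By Fact~\ref{fact_ent},
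\[
H(Y_i^N)\le H(B_i^N)+H(V_i^N\mid\wt V_j^N)\le N(\msf b_i+R_{ic}).
\]
With \eqref{eq_F1}, these give (d$_i$) and (b$_i$) up to $\epsilon_N$.

Second, $C_i$ contains $\wt V_i$. By Fact~\ref{fact_func}, $(W_j,C_i^N)$ determines $X_j^N$, and hence $Y_i^N$. So $H(Y_i^N\mid W_j)\le H(C_i^N)\le N\msf c_i$. Since $C_i$ is in turn a function of $(A_i,V_i)$, we also have
\[
H(Y_i^N\mid W_j)\le H(A_i^N)+H(V_i^N\mid W_j)\le N(\msf a_i+R_{ic}).
\]
With \eqref{eq_F2}, these give (c$_i$) and (a$_i$) up to $\epsilon_N$.

\subsection{Bounds on $R_1$, $R_2$ and Their Sums}
Since $R_{jc}\ge0$, (c$_i$) and (d$_i$) give \eqref{eq_1}. The sums
\[
(\mathrm d_i)+(\mathrm a_j),\qquad(\mathrm b_1)+(\mathrm b_2),\qquad(\mathrm a_i)+(\mathrm d_i)+(\mathrm b_j)
\]
are \eqref{eq_2}, \eqref{eq_3} and \eqref{eq_4}. Each holds up to $3\epsilon_N$, and letting $N\to\infty$ completes the proof of Theorem~\ref{thm}.

\begin{remark}
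In our code Tx$i$ uses only its own past states, as in the model of \cite{KWD15}. The converse, like that of \cite{KWD13}, allows every terminal to know all states in advance. The states enter only through their means and the strong law, so the proof covers any stationary ergodic state process independent of the messages.
\end{remark}

\appendices
\section{Proof of Fact~\ref{fact_split}}\label{app_split}
We have $R_j\le\msf c_j\le\max(n_{jj},n_{ij})=\msf a_j+n_{ij}\le\msf a_j+\msf b_i$, so $0\le R_{ip}\le R_i$. Constraint (a$_i$) holds by definition, and (c$_i$) by \eqref{eq_1}. For (b$_i$) and (d$_i$), consider the three possible values of $R_{jc}$.
\begin{itemize}
\item $R_{jc}=0$. Then (b$_i$) follows from $R_{ip}\le\msf a_i\le\msf b_i$, and (d$_i$) from \eqref{eq_1}.
\item $R_{jc}=R_j-\msf a_j$. Then (b$_i$) follows from $R_{ip}\le\msf a_j+\msf b_i-R_j$, and (d$_i$) is \eqref{eq_2}.
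\item $R_{jc}=R_1+R_2-\msf a_i-\msf b_j$. Then (b$_i$) follows from $R_{ip}\le\msf a_i$ and \eqref{eq_3}, and (d$_i$) is \eqref{eq_4}.
\end{itemize}

\section{Proof of Facts~\ref{fact_func} and~\ref{fact_ent}}\label{app_facts}
\subsection{Proof of Fact~\ref{fact_func}}
The first claim follows from \eqref{eq_fb} by induction on $t$. Given $W_i$, each of $Y_i^N$ and $V_j^N$ thus determines $X_i^N$: the former by the definition of a code, the latter by the first claim. It remains to note that $Y_i-V_j=\mb H_{ii}X_i$.

\subsection{Proof of Fact~\ref{fact_ent}}
By Fact~\ref{fact_func}, $V_i^N$ is a function of $(W_i,\wt V_j^N)$, and $\wt V_j^N$ is a function of $(W_j,V_i^N)$. Using these two statements in order, and then the independence of the messages,
\begin{align*}
H(V_i^N\mid\wt V_j^N)&=I(W_i;V_i^N\mid\wt V_j^N)\le I(W_i;V_i^N,\wt V_j^N)\\
&\le I(W_i;V_i^N,W_j)=I(W_i;V_i^N\mid W_j)\\
&\le H(V_i^N\mid W_j).
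\end{align*}

\end{document}
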